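\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cd}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\mincut}{mincut}
\DeclareMathOperator{\dis}{dis}

\title{Recovering Overlapping Communities in General Graphs\\ from Samples of Constant Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapralov, Trevisan and Wrzos-Kaminska asked when heavily overlapping sparse cuts of a graph can be recovered from a random sample of its edges. Their work and its sequel treat hypercubes, at growing average degree. We treat general graphs, at average degree as low as a constant.

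Let $G$ be any $n$-vertex graph in which all effective resistances are at most $R$, and keep each edge with probability $p\ge\poly(1/\e)R\log(1/\delta)$. We prove that all cuts $A$ are simultaneously preserved within a factor $1+\e$, however sparse they are, provided that $\e|A|+\delta n$ vertices may change sides. Random walks are preserved in a similar sense at all time scales. For regular graphs with linear hitting times, $p$ corresponds to average degree $O_\e(\log(1/\delta))$. Thus the $\log n$ in the sampling theorems of Karger and of Spielman and Srivastava becomes $\log(1/\delta)$, which is optimal.

We deduce an algorithm that lists the overlapping communities of an unknown small-set expander with error $e^{-\Omega(p/R)}$, in time exponential only in a threshold rank. On $k$-distance hypercubes it takes polynomial time and attains the optimal error exponent, up to a constant factor, from constant degree to exact recovery. The main tool is a differential inequality for the correlations of the large-$N$ spin model on an arbitrary network.
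\end{abstract}

\section{Introduction}
Many models for community detection have a common form. There is an unknown host graph $G=(V,E)$ whose sparse cuts are the communities, and one observes the graph $G_p$ in which each edge is kept independently with probability $p$. In the stochastic block model \cite{Abb18}, the weighted host has low rank, the communities are disjoint, and a constant fraction of the edges cross between them. Additive concentration bounds are then enough for approximate recovery at constant average degree.

Kapralov, Trevisan and Wrzos-Kaminska \cite{KTW26} asked what happens when the host has many sparse cuts that overlap heavily. They showed that the $d$ coordinate cuts of the hypercube can be approximately recovered at average degree $C\log d$, in exponential time. Buhai, Mazzali and Wrzos-Kaminska \cite{BMW26} achieved the same in polynomial time. These cuts contain a vanishing fraction of the edges, so their sizes must be controlled multiplicatively. Both papers do this with Fourier analysis on the cube. The general sampling theorems that give multiplicative control \cite{Kar99,SS11} need average degree $\Omega(\log n)$. This leaves the question behind \cite{KTW26}:
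\begin{center}
\emph{For a general host, does a sample of constant degree determine all the sparse cuts?}
\end{center}
We show that it does, under a single hypothesis on effective resistances.

\begin{thm}\label{thm:main}
Let $G$ be a graph on $n\ge2$ vertices in which the effective resistance between any two vertices is at most $R$. Let $\e,\delta\in(0,1/2)$ and $H=G_p$, where $p\ge C\e^{-8}R\log(1/\delta)$ for a large absolute constant $C$. With probability at least $1-\delta$, the following hold for all $A\subseteq V$ simultaneously.
\begin{enumerate}
\item[(a)] There are sets $A',A''$, each within Hamming distance $\e|A|+\delta n$ of $A$, such that
\[
p|\partial_GA'|\le(1+\e)|\partial_HA|\qquad\text{and}\qquad|\partial_HA''|\le(1+\e)p|\partial_GA|.
\]
\item[(b)] For every $\mu>0$, we have $\bigl|\one_A^\top(K^\mu_{H/p}-K^\mu_G)\one_A\bigr|\le\e|A|+\delta n$.
\end{enumerate}
\end{thm}

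Here $\partial_GA$ is the set of edges of $G$ leaving $A$, and $H/p$ is $H$ with weight $1/p$ on every edge. The matrices in (b) are defined as follows.

\begin{defn}[Walk matrix]
For a weighted graph $w$ with unnormalized Laplacian $L_w$, let $K^\mu_w=\mu(\mu I+L_w)^{-1}$. This is the transition matrix of the continuous-time random walk stopped at an independent exponential time of rate $\mu$.
\end{defn}

Part (a) says that sampling neither creates nor destroys sparse cuts, up to small Hamming distance. There is no additive error in the cut sizes. There is also no assumption on the number of sparse cuts, on how they overlap, or on symmetry.

A $D$-regular graph has $R=O(1/D)$ exactly when its expected hitting times are $O(n)$. This holds for expanders, hypercubes and tori of dimension at least three. By a theorem of Tessera and Tointon \cite{TT20}, it holds for every connected vertex-transitive graph with $D\cdot\mathrm{diam}^2\log n=O(n)$. For all these hosts, Theorem~\ref{thm:main} applies at expected degree $pD=O_\e(\log(1/\delta))$. The dependence on $\delta$ cannot be improved. Indeed, for $p\le1/2$ a vertex is isolated in $H$ with probability at least $e^{-2pD}$, whereas (b), applied to the set of isolated vertices with $\mu\to0$, allows only $O(\delta n)$ of them.

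It would not suffice to bound the resistances across edges only, as one does in \cite{SS11}. Replace each vertex of a cycle by $t$ vertices and each edge by $K_{t,t}$. Every edge then has resistance $O(1/t)$. Yet for fixed $t$ and a long enough cycle, even $G_{1/2}$ is likely to have an empty, nearly balanced cut.

\paragraph{Efficient recovery.} Part (b) makes the result algorithmic. We use the following notion of community, which places no restriction on overlaps.

\begin{defn}[Communities and small-set expansion]
A set $S\subseteq V$ is a \emph{$\beta$-community}, for $\beta\ge1$, if every vertex is incident to at most $\beta$ edges of $\partial_GS$. Its \emph{sign vector} is $2\one_S-\one$. We write $\lambda_G(\rho)$ for the minimum of $g^\top L_Gg/\|g\|_2^2$ over nonzero $g$ supported on at most $\rho n$ vertices.
\end{defn}

\begin{thm}\label{thm:alg}
Let $\e,\rho,\delta\in(0,1/2)$ and $m,\Lambda>0$. Let $G$ and $R$ be as in Theorem~\ref{thm:main}. Suppose that $\lambda_G(\rho)\ge C_0\beta$ for a large absolute constant $C_0$, and that $L_G$ has at most $r$ eigenvalues below $3\Lambda/2$. Call a $\beta$-community $S$ a \emph{target} if $|\partial_GS|\le m$ and its sign vector is within Euclidean distance $\sqrt{\rho n}/100$ of the span of the eigenvectors with eigenvalue at most $\Lambda$.

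Let $p\ge C(\e,\rho)R\log(1/\delta)$. There is an algorithm that, given only $G_p$ and the numerical parameters, runs in time $(1/\rho)^{O(r)}\poly(n)$ and outputs a list of sets with the following properties.
\begin{enumerate}
\item[(i)] For each target $S$, with probability at least $1-\delta$ some listed set is within distance $\delta n$ of $S$.
\item[(ii)] With probability at least $1-\delta$, every listed set is within distance $\e n$ of a set $A$ with $|\partial_GA|\le(1+\e)m$.
\end{enumerate}
\end{thm}

The sign vector $f$ of a $\beta$-community satisfies $f^\top L_Gf\le2\beta n$. So with $m=\beta n/2$ and $\Lambda=2\cdot10^4\beta/\rho$, \emph{every} $\beta$-community is a target. A smaller $\Lambda$, when available, gives a faster algorithm. For fixed $\rho$ the running time is polynomial if $r=O(\log n)$.

\paragraph{Exact recovery.} Taking $\delta<1/n$ makes (i) exact. We illustrate the full range of $\delta$ on the hosts of \cite{KTW26}. The $k$-distance hypercube $Q_{d,k}$ joins two points of $\{0,1\}^d$ when they differ in exactly $k$ coordinates.

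\begin{thm}\label{thm:cube}
Fix $k\ge1$ and let $d$ be large. Let $G$ be a connected component of $Q_{d,k}$, with $n$ vertices and degree $D=\binom dk$, and suppose that $pD\ge C_k$. There is a $\poly(n)$-time algorithm that, given $p$ and the unlabeled graph $G_p$, outputs $d$ cuts. With probability at least $1-e^{-c_kpD}$, they agree with the $d$ coordinate cuts, in some order, up to $e^{-c_kpD}n$ vertices each. Here $C_k,c_k>0$ depend only on $k$.
\end{thm}

For $p\le1/2$, isolated vertices show that the exponent is optimal up to the constant. The case $k=1$, $pD=C\log d$ gives the recovery guarantees of \cite{KTW26,BMW26}. For $k\ge2$, recovery is exact at expected degree $O(\log n)$, whereas \cite{KTW26} uses degree of order $\log n\log\log n$ and exponential time.

\paragraph{Related work on sparse random graphs.} At constant degree, the spectrum of a random graph can be controlled after removing or reweighting atypical vertices \cite{FO05,CO07,LLV17}, and Grothendieck's inequality gives control in cut norm \cite{GV16}. These bounds are additive. At degree $pD$ they do not resolve conductances below about $(pD)^{-1/2}$. Our algorithm applies the idea of \cite{GV16} to the walk matrix and combines it with subspace enumeration \cite{Kol11,ABS15}.

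\paragraph{Related work on percolation.} The stability of potential theory under percolation was studied by Benjamini, Lyons and Schramm \cite{BLS99}; see \cite{Hut22,DER26} for transience of clusters in transitive graphs. Resistance bounds imply percolation \cite{EST25}, and so do isoperimetric bounds \cite{DGRSY20,HST26}. We need estimates that lose only a factor $1+\e$ and hold for all cuts at once. Our comparison of random and deterministic couplings is in the spirit of \cite{DGRSY20} and of the use of Wells' inequality in \cite{DG23}. The step from conductances to cuts uses the surface tension argument of Lebowitz and Pfister \cite{LP81}.

\paragraph{Open problem.} We have not optimized the constants or the power of $\e$. It would be interesting to know whether $\e^{-2}$ suffices, and whether the Schur complements of $H/p$ and $G$ onto a single set of $(1-\delta)n$ vertices are spectrally close.

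\section{Proof of Theorem~\ref{thm:main}}
We first show that sampling preserves one fixed effective conductance, and then one fixed minimum cut between two terminals. Finally, we show that the sets $A$ have nets small enough for a union bound.

\paragraph{Preliminaries.} A \emph{network} $w$ assigns nonnegative weights to the pairs of a finite set. Graphs are networks with weights in $\{0,1\}$. Put $\En_w(f,g)=f^\top L_wg$ and $\En_w(f)=\En_w(f,f)$. The effective conductance $\Cd_w(a,b)$ is the minimum of $\En_w(f)$ subject to $f_a=0$ and $f_b=1$, and the effective resistance is $R_w(a,b)=1/\Cd_w(a,b)$. For $K\succeq0$ we write $\|f\|_K^2=f^\top Kf$.

The matrix $K=K^\mu_w$ is symmetric and doubly stochastic. In the semidefinite order it increases with $\mu$ and decreases with $w$, while $K/\mu$ decreases with $\mu$. Moreover,
\begin{equation}\label{eq:K}
\tfrac1n\one\one^\top\preceq K\preceq I\preceq K+L_w/\mu,\qquad
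\|f\|_K^2=\max_g\bigl\{2\ip gf-\|g\|_2^2-\En_w(g)/\mu\bigr\}.
\end{equation}
Given $B\subseteq V$, form the network $w[B,\mu]$ by adding terminals $a,b$, joining $b$ to each vertex of $B$ and $a$ to each vertex of $V\setminus B$, all with weight $\mu$. Its conductance and minimum cut between the terminals are
\begin{equation}\label{eq:terminal}
\mu\bigl(|B|-\|\one_B\|_K^2\bigr)\qquad\text{and}\qquad
\Psi^\mu_w(B):=\min_{A\subseteq V}\bigl\{w(\partial A)+\mu|A\triangle B|\bigr\}.
\end{equation}
If $a$ and $b$ are merged, the resistance from $z$ to the merged vertex is $K(z,z)/\mu$.

Every nontrivial cut of $G$ has at least $1/R$ edges. By convexity, $L_G^+(z,z)=\|e_z-\one/n\|^2_{L_G^+}\le R$. Since $K_G^\mu\preceq\one\one^\top/n+\mu L_G^+$, it follows that
\begin{equation}\label{eq:diag}
K^\mu_G(z,z)\le1/n+\mu R,\qquad\|\one_A\|^2_{K^\mu_G}\le|A|^2/n+\mu R|A|^2.
\end{equation}

\paragraph{A smooth substitute for conductance.} We would like to replace the edges of $G$ by random edges one at a time. The loss in conductance at each step is governed by the current resistance across the edge, and in a sparse sample some of these resistances are huge. We therefore track a different quantity.

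View a network $w$ as a symmetric matrix with zero diagonal. Among positive definite matrices $M$ with off-diagonal entries $-w_{uv}$, the strictly convex function $\tr M-\log\det M$ has a unique minimizer. It is characterized by the condition that
\[
X(w):=M^{-1}\quad\text{has unit diagonal.}
\]
The Hessian $(X_{uv}^2)_{u,v}$ is positive definite, so $X$ is smooth in $w$. As $M$ has nonpositive off-diagonal entries, $0\le X_{uv}\le1$, and $X_{uv}>0$ exactly when $u$ and $v$ are connected in $w$. The matrix $X$ is known as the correlation matrix of the $O(N)$ spin model at $N=\infty$. Similar log-determinant programs appear in \cite{WJ06}.

\begin{lem}\label{lem:key}
Let $\kappa=1000$. For every network $w$, all vertices $a,b$ and all $x\ne y$,
\[
\left|\frac{\partial^2X_{ab}}{\partial w_{xy}^2}\right|\le\kappa\,\frac{\partial X_{ab}}{\partial w_{xy}}.
\]
In particular, $X_{ab}$ is nondecreasing in every weight.
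\end{lem}

The lemma makes no assumption on $w$, so it applies to damaged parts of the sample as well. We prove it in Section~\ref{sec:key}. The link with conductance is through the increasing concave function $\psi(t)=\sqrt{t/(1+t)}$.

\begin{lem}\label{lem:link}
For $a\ne b$ we have $X_{ab}(w)\le\psi(\Cd_w(a,b))$. If $R_w(a,z)\le\theta<1$ for all $z$, then also $X_{ab}(w)\ge\psi((1-\theta)\Cd_w(a,b))$.
\end{lem}
\begin{proof}
We may restrict to the component of $a$. Put $h_z=X_{az}$ and $c_{uv}=w_{uv}h_uh_v$. Since $Mh=e_a$ and $h_a=1$, comparing off-diagonal entries and row sums gives
\begin{equation}\label{eq:conj}
\diag(h)\,M\diag(h)=L_c+e_ae_a^\top.
\end{equation}
The $(z,z)$ entries of the inverses give $h_z^{-2}=1+R_c(a,z)$, so $X_{ab}=\psi(\Cd_c(a,b))$. The first claim follows from $c\le w$. For the second, let $t=\min_zh_z^2$. Then $c\ge tw$, so $1/t\le1+\theta/t$. Hence $t\ge1-\theta$.
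\end{proof}

\begin{lem}\label{lem:replace}
Let $w_0$ be a network and $J>0$. Let $E_1,E_2,\dots$ be finitely many single edges, repetitions allowed, and let $\xi_i\sim\mathrm{Bernoulli}(q_i)$ be independent. Then
\[
\E\,X_{ab}\Bigl(w_0+J\sum_i\xi_iE_i\Bigr)\ge X_{ab}\Bigl(w_0+Je^{-\kappa J}\sum_iq_iE_i\Bigr).
\]
\end{lem}
\begin{proof}
Fix any network $w$ and let $\phi(t)=X_{ab}(w+tE_i)$. By Lemma~\ref{lem:key}, $\max\phi'\le e^{\kappa J}\min\phi'$ on $[0,J]$. Hence $\phi(q_iJe^{-\kappa J})-\phi(0)\le q_i(\phi(J)-\phi(0))$. Apply this to each $i$ in turn.
\end{proof}

\paragraph{Sampling preserves a fixed conductance.} We use the following concentration inequality \cite{Mau06,BLM09}. Let $Z\ge0$ be a function of independent variables, and let $Z_i$ be its infimum over the $i$th variable. If $Z-Z_i\le1$ and $\sum_i(Z-Z_i)^2\le Z$ always hold, then $\Pr[Z\le\E Z-t]\le\exp(-t^2/(2\E Z))$.

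\begin{lem}\label{lem:cond}
Let $F$ be a graph and $w_0$ a network on the same vertices. Put $w=F+w_0$ and $Y=\Cd_{F_q/q+w_0}(a,b)$.
\begin{enumerate}
\item[(i)] If $R_w(a,z)\le R_1$ for all $z$, then $\E Y\ge(1-64\sqrt{R_1/q})\,\Cd_w(a,b)$.
\item[(ii)] For $t>0$, $\Pr[Y\le\E Y-t]\le\exp(-qt^2/(2\E Y))$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Assume that $64\sqrt{R_1/q}<1$. Put $J=\sqrt{R_1/(\kappa q)}$ and $\theta=R_1e^{\kappa J}/(qJ)<1$. Jensen's inequality, Lemmas~\ref{lem:link} and~\ref{lem:replace}, and monotonicity give
\[
\psi(qJ\,\E Y)\ge\E X_{ab}(JF_q+qJw_0)\ge X_{ab}(qJe^{-\kappa J}w)\ge\psi\bigl((1-\theta)qJe^{-\kappa J}\Cd_w(a,b)\bigr).
\]
It remains to note that $(1-\theta)e^{-\kappa J}\ge1-\kappa J-R_1/(qJ)=1-2\sqrt{\kappa R_1/q}$.

(ii) Let $Z=qY$, so that sampled edges have unit weight. For a sampled edge $e=uv$, let $f,f'$ be optimal potentials with values in $[0,1]$, with and without $e$. By optimality, $Z$ and $Z_e$ equal $\En(f,f')$ in the respective networks. Thus $Z-Z_e=(f_u-f_v)(f'_u-f'_v)\le|f_u-f_v|\le1$. For unsampled edges, $Z=Z_e$. Hence $\sum_e(Z-Z_e)^2\le Z$, and the inequality above applies.
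\end{proof}

\begin{cor}\label{cor:point}
Suppose that all diagonal entries of $K^\mu_F$ are at most $\mu R_1$, and that $q\ge2^{14}R_1$. Then for each $z$, $\Pr[K^\mu_{F_q/q}(z,z)>4\mu R_1]\le e^{-q/(16R_1)}$.
\end{cor}
\begin{proof}
Join a new vertex $a$ to every vertex with weight $\mu$, and take $b=z$. Then $Y=\mu/K^\mu_{F_q/q}(z,z)$ and $\E Y\ge1/(2R_1)$. Take $t=\E Y/2$.
\end{proof}

\paragraph{Sampling preserves a fixed minimum cut.} Open each edge $e$ of a network $w$ independently with probability $1-e^{-w_e}$, and let $\dis(w)$ be the probability that no open path joins $a$ to $b$. Closing a minimum cut between $a$ and $b$ shows that $\dis(w)\ge e^{-\mincut(w)}$. When resistances are small, this is nearly tight.

\begin{lem}\label{lem:dis}
Suppose that, after merging $a$ and $b$, every vertex has resistance at most $\theta<1$ to the merged vertex. Then $\dis(w)\le2\exp(-(1-O(\sqrt\theta))\mincut(w))$.
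\end{lem}
\begin{proof}
Consider the Ising model with weights $\exp(\frac t2\sum_{uv}w_{uv}\sigma_u\sigma_v)$, subject to $\sigma_a=1$ and $\sigma_b=\pm1$. Let $Z^\pm(t)$ and $\langle\cdot\rangle^\pm$ be the partition functions and expectations, and put $m_z^\pm=\langle\sigma_z\rangle^\pm$. We use two standard facts about the associated random-cluster measure \cite[Chapters 1 and 3]{Gri06}. Its connection probabilities equal the spin correlations. Also, it lies stochastically between the independent percolations with edge probabilities $\tanh(tw_e/2)$ and $1-e^{-tw_e}$. The upper comparison, with $\sigma_a,\sigma_b$ left free, gives
\begin{equation}\label{eq:dis}
\dis(w)\le\frac{2Z^-(1)}{Z^+(1)+Z^-(1)}\le\frac{2Z^-(1)}{Z^+(1)}.
\end{equation}

Since $\tanh x\ge1-e^{-x}$, the lower comparison shows that $m_z^+$ is at least the probability that $z$ is joined to the merged vertex when edges are open with probabilities $1-e^{-tw_e/2}$. Split each edge into $N$ parallel copies, each open with probability $1-e^{-tw_e/(2N)}$, which is at least $tw_e/(4N)$ for large $N$. Recall that an entry of $X$ is at most the indicator of connection. Lemma~\ref{lem:replace} with $J=1$ bounds $m_z^+$ below by the corresponding entry of $X(e^{-\kappa}tw/4)$ in the merged network. Lemma~\ref{lem:link} now gives $(m^+_z)^2\ge1-4e^\kappa\theta/t$.

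Lebowitz's inequality \cite{Leb77} states that $\langle\sigma_u\sigma_v\rangle^+-\langle\sigma_u\sigma_v\rangle^-\ge|m_u^+m_v^--m_u^-m_v^+|$. Put $g=m^-/m^+$, so that $g_a=1$ and $g_b=-1$. As in \cite{LP81},
\[
\frac{d}{dt}\log\frac{Z^+}{Z^-}\ge\frac12\sum_{uv}w_{uv}m_u^+m_v^+|g_u-g_v|\ge\min_z(m_z^+)^2\cdot\mincut(w),
\]
where the last step integrates over the level sets of $g$. The derivative is nonnegative for all $t>0$, and it is at least $(1-O(\sqrt\theta))\mincut(w)$ for $t\ge\sqrt\theta$. Since $Z^+(0)=Z^-(0)$, the lemma follows from \eqref{eq:dis}.
\end{proof}

From now on in this section, $\e$ is smaller than a suitable absolute constant.

\begin{lem}\label{lem:one}
There is an absolute constant $C_1$ for which the following holds. Let $|B|\le s\le n$, $\mu\ge\e/(Rs)$ and $q\ge\e^{-4}R$, and put $w=G_q/q$.
\begin{enumerate}
\item[(i)] $\Pr\bigl[\|\one_B\|^2_{K^\mu_w}>\|\one_B\|^2_{K^\mu_G}+C_1\e s\bigr]\le e^{-\e^2q\mu s/2}$.
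\item[(ii)] If $\Psi^\mu_G(B)\ge(1+C_1\e)m$, then $\Pr[\Psi^\mu_w(B)\le m]\le2e^{-\e^2qm}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:diag}, the resistances to the merged terminals of $G[B,\mu]$ are at most $2R/\e$.

(i) Temporarily add an edge $ab$ of weight $\mu s$. This raises the conductance between the terminals by exactly $\mu s$, to at most $2\mu s$. A unit flow from $z$ to $\{a,b\}$ can be completed along the new edge, so all resistances to $a$ are now at most $3R/\e$. By Lemma~\ref{lem:cond}(i), sampling lowers the conductance by at most $O(\e\mu s)$ in expectation. Remove the added edge, apply Lemma~\ref{lem:cond}(ii) with $t=\e\mu s$ and $\E Y\le\mu s$, and use \eqref{eq:terminal}.

(ii) Sample $G_q$ and then percolate on $\e q\cdot w[B,\mu]$. Each edge of $G$ ends up open with probability $q(1-e^{-\e})\ge1-e^{-\e(1-\e)q}$, independently. Therefore
\[
\E e^{-\e q\Psi^\mu_w(B)}\le\E\dis(\e q\cdot w[B,\mu])\le\dis\bigl(\e(1-\e)q\cdot G[B,\mu]\bigr)\le2e^{-(1-O(\e))\e q\Psi^\mu_G(B)},
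\]
by Lemma~\ref{lem:dis} with $\theta=O(\e^2)$. Markov's inequality completes the proof.
\end{proof}

\paragraph{Counting sets up to small error.} The next lemma takes the place of Karger's cut counting bound. Its proof combines Maurey's sampling method with a packing argument in the style of \cite{Hau95}.

\begin{lem}\label{lem:net}
Let $1\le s\le n$ and $0\preceq K\preceq I$. Suppose that $K(z,z)\le\gamma$ for all but $\e^2s$ vertices. Then every family $\mathcal F$ of sets of size at most $s$ has a subfamily $\mathcal N$, with $|\mathcal N|\le4(en/s)^{4+4\gamma s/\e^2}$, such that each $A\in\mathcal F$ satisfies $\|\one_A-\one_B\|_K\le6\e\sqrt s$ for some $B\in\mathcal N$.
\end{lem}
\begin{proof}
Let $\mathcal N$ be a maximal subfamily with pairwise distances greater than $6\e\sqrt s$. Let $W=\{z:K(z,z)\le\gamma\}$, and let $U$ contain each element of $W$ independently with probability $q=\min\{1,\gamma/\e^2+1/s\}$. For $A\in\mathcal N$ we have $\E\|\one_{A\cap W}-\one_{A\cap U}/q\|_K^2\le s\gamma(1-q)/q\le\e^2s$ and $\|\one_{A\setminus W}\|_K\le\e\sqrt s$. By Markov's inequality, with probability at least $1/4$,
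\[
\|\one_A-\one_{A\cap U}/q\|_K\le3\e\sqrt s,\qquad|A\cap U|\le4qs,\qquad|U|\le4qn.
\]
Fix $U$ for which these bounds hold for at least a quarter of $\mathcal N$. Those members have distinct intersections with $U$. The number of subsets of $U$ of size at most $4qs$ is at most $(n/s)^{4qs}(1+s/n)^{|U|}\le(en/s)^{4qs}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call $s=n2^{-j}$, for an integer $j\ge0$, a \emph{scale} if $s\ge\max\{1,\delta n\}$. Every nonempty $A$ has a scale with $|A|\le s\le2\max\{|A|,\delta n\}$. After rescaling $\e$, it suffices to prove (a) and (b) for every scale $s$ and all $|A|\le s$, with errors $O(\e s)$ and factors $1+O(\e)$.

Couple $H$ so that it contains independent samples $H_1=G_{\e p}$ and $H_2=G_q$, where $q=(1-\e)p$. Put $w_1=H_1/p$ and $w_2=H_2/q$. Then $H/p\ge w_1$ and $H/p\ge(1-\e)w_2$. We build nets from $H_1$ and test them on $H_2$.

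\paragraph{Nets.} Apply Corollary~\ref{cor:point} to $H_1$ with $\mu_0=\e/(Rn)$ and $R_1=2R/\e$, and use $K^{\mu_0}_{w_1}\preceq\e^{-1}K^{\mu_0}_{H_1/(\e p)}$. For each $z$, except with probability $e^{-\e^2p/(32R)}$,
\[
K^\mu_{w_1}(z,z)\le8\mu R/\e^2\qquad\text{for all }\mu\ge\mu_0.
\]
By Markov's inequality, with probability at least $1-\delta/2$ this fails for at most $\e^2\delta n$ vertices. We work on this event, which depends only on $H_1$. The matrix $K^\mu_G$ satisfies the same bound at every vertex. Thus for $\mu\ge\e/(Rs)$, and for $K^\mu_G$, $K^\mu_{w_1}$ or their average, Lemma~\ref{lem:net} gives nets with
\begin{equation}\label{eq:entropy}
\log|\mathcal N|=O\bigl(\e^{-4}\mu Rs\log(1/\delta)\bigr).
\end{equation}

\paragraph{Walks.} Fix $s$ and $\mu=(1+\e)^j\e/(Rs)$ with $j\ge0$, and omit the superscript $\mu$. Take a net of all sets of size at most $s$ with respect to $(K_G+K_{w_1})/2$. It is independent of $H_2$. By \eqref{eq:entropy} and Lemma~\ref{lem:one}(i), except with probability $e^{-\Omega(\e^2p\mu s)}$, every $B$ in the net satisfies
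\[
\|\one_B\|^2_{K_{H/p}}\le(1-\e)^{-1}\|\one_B\|^2_{K_{w_2}}\le\|\one_B\|^2_{K_G}+O(\e s).
\]
Since $K_{H/p}\preceq K_{w_1}$, each $A$ is within $O(\e\sqrt s)$ of its net point in both the $K_{H/p}$ norm and the $K_G$ norm. All the norms of these sets are at most $\sqrt s$. Hence $\|\one_A\|^2_{K_{H/p}}\le\|\one_A\|^2_{K_G}+O(\e s)$.

For the reverse inequality, take a deterministic net with respect to $K_G$. For $B$ in this net, $g=K_G\one_B$ has values in $[0,1]$ and $\En_G(g)\le\mu s$. By the Chernoff bound and \eqref{eq:entropy}, $\En_{H/p}(g)\le\En_G(g)+\e\mu s$ for all these $g$, except with probability $e^{-\Omega(\e^2p\mu s)}$. Using $g$ in \eqref{eq:K}, where $B$ is the net point of $A$, gives
\[
\|\one_A\|^2_{K_{H/p}}\ge\|\one_A\|^2_{K_G}-\|\one_A-\one_B\|^2_{K_G}-\e s\ge\|\one_A\|^2_{K_G}-O(\e s).
\]
Values of $\mu$ between grid points are covered by $K^\mu\preceq K^{(1+\e)\mu}\preceq(1+\e)K^\mu$. At $\mu=\e/(Rs)$, both quadratic forms are at most $|A|^2/n+O(\e s)$ by \eqref{eq:diag}. For smaller $\mu$, both therefore lie between $|A|^2/n$ and this bound. This proves (b).

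\paragraph{Cuts.} Fix $s$ and $m=(1+\e)^j/(4R)$ with $j\ge0$. Put $\nu=m/(\e^2s)$ and $\mu=m/(\e s)$. Take a net of $\{A:|A|\le s,\ w_1(\partial A)\le m\}$ with respect to $K^\nu_{w_1}$. The logarithm of its size is $O(\e^{-6}mR\log(1/\delta))$. By \eqref{eq:K}, a member $A$ and its net point $B$ satisfy
\begin{equation}\label{eq:hamming}
|A\triangle B|\le36\e^2s+\En_{w_1}(\one_A-\one_B)/\nu\le40\e^2s.
\end{equation}
Let $m'=(1+42\e)m$. By Lemma~\ref{lem:one}(ii), except with probability $e^{-\Omega(\e^2pm)}$, every net point with $\Psi^\mu_{w_2}(B)\le m'$ has $\Psi^\mu_G(B)\le(1+C_1\e)m'$. This union bound is the step that requires the power $\e^{-8}$.

Now let $|A|\le s$, and let $m$ be the least grid value with $|\partial_HA|\le pm$. Then $A$ belongs to the family above, and its net point satisfies $\Psi^\mu_{w_2}(B)\le m/(1-\e)+40\e m\le m'$. A minimizer $A'$ in the definition of $\Psi^\mu_G(B)$ has $|\partial_GA'|\le(1+O(\e))m$ and $|A'\triangle B|=O(\e s)$. If $j\ge1$, then $pm\le(1+\e)|\partial_HA|$. If $j=0$, then $|\partial_GA'|<1/R$, so $\partial_GA'$ is empty. In both cases $A'$ is as required.

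To find $A''$, take a deterministic net of $\{A:|A|\le s,\ |\partial_GA|\le m\}$ with respect to $K^\nu_G$. The analogue of \eqref{eq:hamming} holds. By the Chernoff bound, all net points satisfy $|\partial_HB|\le(1+\e)pm$, except with probability $e^{-\Omega(\e^2pm)}$. For nontrivial $A$, choose the least grid value $m\ge|\partial_GA|\ge1/R$ and let $A''$ be the net point of $A$. For trivial $A$, take $A''=A$. This proves (a).

At a given scale, the failure probabilities for index $j$ are at most $\exp(-\Omega(\e^3(1+\e)^jp/R))$. Their sum over $j\ge0$ and over the $O(\log(1/\delta))$ scales is at most $\delta/2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}
The notation of this subsection is local, and products of vectors are entrywise. By continuity we may assume that all weights are positive. Define $h$ and $c$ as in Lemma~\ref{lem:link}, and name $x,y$ so that $\lambda:=h_y/h_x\ge1$.

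We write the second derivative as a quadratic form and bound that form by a squared seminorm. Used directly, this bound loses a factor $\lambda$. To avoid the loss, we split the argument of the form into a large part, on which the form can be computed exactly, and a small part.

\paragraph{Setup.} Write $L=L_c$, $\En=\En_c$, $\bar L=L+e_ae_a^\top$ and $\Gamma=\bar L^{-1}$. By \eqref{eq:conj}, $\Gamma_{uv}=X_{uv}/(h_uh_v)$ and $\Gamma e_a=\one$. Let $f_z=h_z\Gamma e_z$. Then
\[
f_a=\one,\qquad Lf_z=h_z(e_z-e_a),\qquad h_z=f_z(a)\le f_z(\cdot)\le f_z(z)=1/h_z,
\]
where the inequalities are the maximum principle. Put $L_0=h_xh_y(e_x-e_y)(e_x-e_y)^\top$ and
\[
\pi_z(uv)=c_{uv}(f_z(u)-f_z(v))^2,\qquad\sigma_z=\ip{f_z}{L_0f_z}.
\]
Sums over $uv$ run over unordered pairs. Note that $\sum_{uv}\pi_z(uv)=\En(f_z)=1-h_z^2$.

Define a linear operator by $\D\xi(z)=\ip{f_z^2}{\bar L\xi}$. The identity $L(f^2)_v=2f_v(Lf)_v-\sum_uc_{uv}(f_u-f_v)^2$ gives
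\begin{equation}\label{eq:D}
\D\xi(z)=2\xi_z-h_z^2\xi_a-\sum_{uv}\pi_z(uv)(\xi_u+\xi_v).
\end{equation}
So $\D$ is $2I$ minus a nonnegative matrix with row sums $2-h_z^2<2$, and $\D^{-1}$ is entrywise nonnegative. Consequently there are weights $\omega_z\ge0$ with
\begin{equation}\label{eq:omega}
\sum_z\omega_z\D\xi(z)=2h_b\xi_b\ \text{ for all }\xi,\qquad\text{or equivalently}\qquad\sum_z\omega_zf_z^2=2f_b.
\end{equation}
The functional $\ell(B)=2\ip\one{Bf_b}-\sum_z\omega_z\ip{f_z}{Bf_z}$ therefore vanishes on diagonal matrices $B$.

Let primes denote derivatives in $w_{xy}$, and put $N=-\diag(h)M'\diag(h)$. Then $N+L_0$ is diagonal, and so is $M''$. Differentiating $X=M^{-1}$ gives
\[
X'_{uv}=\ip{f_u}{Nf_v},\qquad X''_{uv}=\ip{f_u}{(2N\Gamma N+B)f_v}
\]
for a diagonal matrix $B$. Since $X'$ and $X''$ have zero diagonal, we obtain
\begin{equation}\label{eq:derivs}
2X'_{ab}=\ell(N)=-\ell(L_0)=\sum_z\omega_z\sigma_z=:\Sigma\ge0,\qquad X''_{ab}=\ell(N\Gamma N).
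\end{equation}

For a vector $\xi$ with $\xi_a=0$ and a real number $\alpha$, define
\[
N_{\xi,\alpha}=\diag(L\xi)-\alpha L_0,\qquad T(\xi,\alpha)=\ell(N_{\xi,\alpha}\Gamma N_{\xi,\alpha}),\qquad\mathcal Q(\xi)=\sum_z\omega_z\xi_z\D\xi(z).
\]
The vector $\eta=\Gamma N\one$ has $\eta_a=X'_{aa}=0$, and $N=N_{\eta,1}$. So our goal is to bound $T(\eta,1)$. The equations $X'_{zz}=0$ read
\begin{equation}\label{eq:eta}
\D\eta=\sigma.
\end{equation}

\begin{claim}\label{claim:form}
The quadratic form $\mathcal Q$ is nonnegative, and $|T(\xi,\alpha)|\le10\|(\xi,\alpha)\|^2$ for the seminorm given by
\[
\|(\xi,\alpha)\|^2=\mathcal Q(\xi)+\bigl(\lambda\alpha^2+\|\xi\|_\infty^2/\lambda\bigr)\Sigma.
\]
\end{claim}
\begin{proof}
For a given $z$, write $f=f_z$, $g=\xi-\xi_z\one$ and $V_z=\sum_{uv}\pi_z(uv)(g_u^2+g_v^2)$. By \eqref{eq:D}, $2\xi_z\D\xi(z)-\D(\xi^2)(z)=V_z+2h_z^2\xi_z^2$. Summing with \eqref{eq:omega} gives
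\begin{equation}\label{eq:energy}
\sum_z\omega_z(V_z+2h_z^2\xi_z^2)=2\mathcal Q(\xi)-2h_b\xi_b^2\le2\mathcal Q(\xi).
\end{equation}
In particular $\mathcal Q\ge0$.

Abbreviate $\tilde N=N_{\xi,\alpha}$. Since $\Gamma\tilde N\one=\xi$, the second form of \eqref{eq:omega} gives
\[
T(\xi,\alpha)=\sum_z\omega_zt_z,\qquad t_z=\ip{\tilde N\xi}{f^2}-\|\tilde Nf\|_\Gamma^2.
\]
Let $L^g$ be the Laplacian with signed weights $c_{uv}(g_u+g_v)$, and put $\varrho=L^gf+\alpha L_0f$. Checking edge by edge, $fLg=L(gf)+gLf-L^gf$. As $gLf=h_z\xi_ze_a$, we get $\tilde Nf=L(gf)-\varrho+h_z\xi_ze_a$. The first two terms are orthogonal to $\one=\Gamma e_a$. Therefore
\begin{align*}
\|\tilde Nf\|_\Gamma^2&=\En(gf)-2\ip{gf}\varrho+\|\varrho\|_\Gamma^2+h_z^2\xi_z^2,\\
\ip{\tilde N\xi}{f^2}&=\xi_z\D\xi(z)+\En(g,gf^2)-\alpha\ip g{L_0(f^2)}.
\end{align*}
With $\nabla$ denoting the difference along a pair $uv$, we have
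\[
\nabla g\,\nabla(gf^2)-(\nabla(gf))^2=-g_ug_v(\nabla f)^2,\qquad
2\nabla f\,\nabla(gf)=(g_u+g_v)(\nabla f)^2+\nabla g\,\nabla(f^2).
\]
The first identity gives $\En(g,gf^2)-\En(gf)=-\sum_{uv}\pi_z(uv)g_ug_v$. The second gives
\[
2\ip{gf}\varrho=\sum_{uv}\pi_z(uv)(g_u+g_v)^2+\En(g^2,f^2)+\alpha\sigma_z(g_x+g_y)+\alpha\ip g{L_0(f^2)}.
\]
By \eqref{eq:D}, $\En(g^2,f^2)=\D(g^2)(z)-h_z^2g_a^2=-2h_z^2\xi_z^2-V_z$. Altogether,
\begin{equation}\label{eq:tz}
t_z=\xi_z\D\xi(z)-3h_z^2\xi_z^2+\sum_{uv}\pi_z(uv)g_ug_v+\alpha\sigma_z(g_x+g_y)-\|\varrho\|_\Gamma^2.
\end{equation}

For $v\perp\one$ we have $\|v\|_\Gamma^2=\sup_\phi\ip v\phi^2/\En(\phi)$. So $\|L^gf\|_\Gamma^2\le2V_z$ by Cauchy--Schwarz. Also $\|L_0f\|_\Gamma^2\le\sigma_zh_xh_y(\Gamma_{xx}+\Gamma_{yy})\le2\lambda\sigma_z$. Hence $\|\varrho\|_\Gamma^2\le4V_z+4\lambda\alpha^2\sigma_z$. Summing \eqref{eq:tz} and using \eqref{eq:energy},
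\[
|T(\xi,\alpha)|\le\mathcal Q(\xi)+\sum_z\omega_z\bigl(3h_z^2\xi_z^2+\tfrac92V_z\bigr)+\bigl(4|\alpha|\|\xi\|_\infty+4\lambda\alpha^2\bigr)\Sigma\le10\|(\xi,\alpha)\|^2.\qedhere
\]
\end{proof}

\paragraph{Splitting $\eta$.} Put $P=h_yf_x$, $Q=h_xf_y$, $\Delta=P-Q$ and $\zeta=\eta-\Delta$. Then $0<P\le\lambda$, $0<Q\le1/\lambda$ and $\Delta_a=\zeta_a=0$. Also $\bar LP=h_xh_ye_x$ and $\bar LQ=h_xh_ye_y$. With $k_z=h_z^2/(h_xh_y)$, the symmetry of $\Gamma$ gives
\begin{equation}\label{eq:PQ}
\D P=kP^2,\qquad\D Q=kQ^2,\qquad\sigma=k\Delta^2.
\end{equation}

\begin{claim}\label{claim:split}
We have $\|(\Delta,1)\|^2\le4\lambda\Sigma$, $\ \|(\zeta,0)\|^2\le10\Sigma/\lambda$ and $|T(\Delta,1)|\le2\Sigma$.
\end{claim}
\begin{proof}
By \eqref{eq:PQ}, $\Delta\,\D\Delta=(P+Q)\sigma\le2\lambda\sigma$. Together with $\|\Delta\|_\infty\le\lambda$, this gives the first bound.

Next let $u=P+Q-\eta$. By \eqref{eq:eta} and \eqref{eq:PQ}, $\D\eta\ge0$ and $0\le\D u=2kPQ\le\D(P/\lambda+\lambda Q)$. Since $\D^{-1}$ is nonnegative, $0\le\eta\le P+Q$ and $0\le u\le2$. In particular, $\zeta=2Q-u$ has $\|\zeta\|_\infty\le2$.

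Consider $\phi=\eta^2/(P+Q)$. Fix $z$ and let $t=\eta_z/(P_z+Q_z)\in[0,1]$. The vector $\phi-2t\eta+t^2(P+Q)$ is nonnegative and vanishes at $z$. By \eqref{eq:D}, its image under $\D$ is nonpositive at $z$. That is,
\[
\D\phi(z)\le2t\sigma_z-t^2k_z(P_z^2+Q_z^2)\le2\sigma_z-\tfrac12k_z\eta_z^2.
\]
By \eqref{eq:omega}, $\sum_z\omega_z\D\phi(z)\ge0$, so $\sum_z\omega_zk_z\eta_z^2\le4\Sigma$. Cauchy--Schwarz then gives $\sum_z\omega_zk_z\eta_z|\Delta_z|\le2\Sigma$. Since $\D\zeta=-2kQ\Delta$, we have $\zeta\,\D\zeta=2Q(\sigma-k\eta\Delta)$. Hence $\mathcal Q(\zeta)\le6\Sigma/\lambda$, and the second bound follows.

Finally, $N_{\Delta,1}=h_xh_y(e_xe_y^\top+e_ye_x^\top-2e_ye_y^\top)$. So $N_{\Delta,1}\Gamma N_{\Delta,1}$ is supported on $\{x,y\}^2$, with off-diagonal entry $h_xh_y(X_{xy}-2/\lambda)$. It differs from $-(X_{xy}-2/\lambda)L_0$ by a diagonal matrix. Thus $T(\Delta,1)=(X_{xy}-2/\lambda)\Sigma$.
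\end{proof}

To finish, let $v=\lambda^{-1/2}(\Delta,1)$ and $v'=\lambda^{1/2}(\zeta,0)$. Then $\|v\|\le2\sqrt\Sigma$ and $\|v'\|\le\sqrt{10\Sigma}$. Since $T$ is a quadratic form,
\[
T(\eta,1)=T(\Delta,1)+T(\zeta,0)+\tfrac12\bigl(T(v+v')-T(v-v')\bigr).
\]
By Claims~\ref{claim:form} and~\ref{claim:split}, $|T(\eta,1)|\le\bigl(2+100+10(2+\sqrt{10})^2\bigr)\Sigma\le500\Sigma$. By \eqref{eq:derivs}, this says that $|X''_{ab}|\le1000X'_{ab}$. \qed

\section{Proof of Theorem~\ref{thm:alg}}
Take $C_0=3\cdot10^6$. Let $\e'>0$ be sufficiently small in terms of $\e$ and $\rho$, and put $\delta'=\e'\delta$. Let $\mathcal G$ be the event that Theorem~\ref{thm:main} holds with parameters $\e',\delta'$. It has probability at least $1-\delta'$.

We write $\|B\|_{\infty\to1}$ for the maximum of $f^\top Bg$ over $f,g\in[-1,1]^V$. By Grothendieck's inequality, its standard semidefinite relaxation $\|B\|_{\rm sdp}$ lies between $\|B\|_{\infty\to1}$ and $2\|B\|_{\infty\to1}$ \cite{AN06}.

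\paragraph{The algorithm.} Put $\mu=32\beta$ and $\Phi(A)=\{v:(K^\mu_{H/p}\one_A)(v)\ge1/2\}$. Let $C_2$ be a large absolute constant.
\begin{enumerate}
\item Find a symmetric doubly stochastic matrix $\hat K$ with $\|\hat K-K^\Lambda_{H/p}\|_{\rm sdp}\le C_2\e'n$ and $\tr(\hat K-0.4I)_+\le r$. If none is found, output the empty list.
\item Let $W$ be the span of the eigenvectors of $\hat K$ with eigenvalue at least $0.45$. For each $g$ in a $\sqrt{\rho n}/100$-net of the ball of radius $\sqrt n$ in $W$, form the set $\{v:g_v\ge0\}$.
\item Apply $\Phi$ to each of these sets $\lceil4\log_2n\rceil$ times.
\item Output the resulting sets $A$ that satisfy $\Psi^\nu_{H/p}(A)\le(1+\e/2)m$, where $\nu=4m/(\e n)$.
\end{enumerate}

\paragraph{Finding a starting point.} The matrix $K^\Lambda_{H/p}$ can have a linear number of eigenvalues equal to $1$, one for each component of $H$. Step 1 removes this obstacle to enumeration.

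\begin{lem}\label{lem:seed}
On $\mathcal G$, Step 1 is feasible, and for every target $S$, Step 2 produces a set within distance $\rho n/1000$ of $S$.
\end{lem}
\begin{proof}
Write $K=K^\Lambda_G$. Polarizing Theorem~\ref{thm:main}(b) gives $\|K-K^\Lambda_{H/p}\|_{\infty\to1}=O(\e'n)$. At most $r$ eigenvalues of $K$ exceed $0.4$. So $K$ satisfies both inequalities of Step 1 with slack, and any solution has $\|\hat K-K\|_{\infty\to1}=O(\e'n)$.

Let $f$ be the sign vector of $S$. Both matrices are contractions in $\ell_1$ and in $\ell_\infty$. Telescoping gives $\|(\hat K^j-K^j)f\|_1=O(j\e'n)$, and hence $\|(\hat K^j-K^j)f\|_2^2=O(j\e'n)$. Fix a continuous $\chi:[-1,1]\to[0,1]$ that vanishes on $[-1,0.45]$ and equals $1$ on $[0.5,1]$. Approximate it uniformly within $\sqrt\rho/300$ by a polynomial. For small $\e'$, this yields $\|\chi(\hat K)f-\chi(K)f\|_2\le\sqrt{\rho n}/100$. Since $S$ is a target, $\|\chi(K)f-f\|_2\le\sqrt{\rho n}/100$.

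The vector $\chi(\hat K)f$ lies in $W$ and has norm at most $\sqrt n$. So some net point $g$ has $\|g-f\|_2^2\le9\rho n/10^4$. Each misclassified vertex contributes at least $1$ to this quantity.
\end{proof}

\paragraph{Correcting the errors.} For a $\beta$-community $S$, put $u_S=|K^\mu_{H/p}\one_S-\one_S|$, entrywise, and $B_S=\{v:u_S(v)>1/4\}$.

\begin{lem}\label{lem:margin}
For every $\beta$-community $S$ and vertex $v$, $\Pr[u_S(v)>1/8]\le2e^{-\Omega(p/R)}$.
\end{lem}
\begin{proof}
By symmetry, assume that $v\in S$. Let $G^\circ$ and $H^\circ$ be $G$ and $H$ with $\partial_GS$ deleted, and let $K^\circ=K^\mu_{H^\circ/p}$. Since $L_G\preceq L_{G^\circ}+2\beta I$, we have $K^\mu_{G^\circ}\preceq2K^\mu_G$. By \eqref{eq:diag} and $R\ge1/n$, the diagonal of $K^\mu_{G^\circ}$ is at most $4\mu R$. By Corollary~\ref{cor:point}, $K^\circ(v,v)\le16\mu R$ except with probability $e^{-p/(64R)}$. Fix such an $H^\circ$. By the maximum principle, $K^\circ(v,z)\le16\mu R$ for all $z$.

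Let $d_z$ be the number of edges of $\partial_HS$ at $z$. The vector $u=K^\mu_{H/p}\one_{V\setminus S}$ has values in $[0,1]$. On $S$ it equals $u_S$ and satisfies $(\mu I+L_H/p)u=0$. Therefore $((\mu I+L_{H^\circ}/p)u)_z\le d_z/p$ for $z\in S$. Since $K^\circ$ is nonnegative and does not connect $S$ to its complement,
\[
u_S(v)\le\sum_{z\in S}\frac{K^\circ(v,z)\,d_z}{p\mu}.
\]
This is a sum of independent terms, one per edge of $\partial_GS$, each in $[0,16R/p]$. Its mean is at most $\beta/\mu=1/32$. The Chernoff bound completes the proof.
\end{proof}

\begin{lem}\label{lem:contract}
Suppose that $\mathcal G$ holds and $|B_S|\le\delta'n$. Then Step 3 maps every set within distance $\rho n/300$ of $S$ to a set within distance $34\delta'n$ of $S$.
\end{lem}
\begin{proof}
Let $T=A\triangle S$ have size at most $\rho n/300$, and put $g=K^\mu_G\one_T$. Then $\sum_vg_v=|T|$ and $\En_G(g)\le\mu|T|$. The vector $g'=(g-1/300)_+$ is supported on at most $\rho n$ vertices, so $\|g'\|_2^2\le\mu|T|/\lambda_G(\rho)\le|T|/300^2$. Hence $\ip{\one_T}g\le|T|/150$. By Theorem~\ref{thm:main}(b),
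\[
\|K^\mu_{H/p}\one_T\|_2^2\le\one_T^\top K^\mu_{H/p}\one_T\le|T|/100+\delta'n.
\]
Every $v\in\Phi(A)\triangle S$ outside $B_S$ has $(K^\mu_{H/p}\one_T)(v)\ge1/4$. Therefore
\[
|\Phi(A)\triangle S|\le|A\triangle S|/4+17\delta'n.
\]
Under iteration the distance stays at most $\rho n/300$. It shrinks by a factor $3/4$ as long as it exceeds $34\delta'n$, and it never exceeds that value afterwards. The distance is an integer, so $\lceil4\log_2n\rceil$ rounds suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We analyze the algorithm above.

\paragraph{Running time.} Step 1 is a convex program whose two inequalities can be met with slack, so it is solvable in polynomial time. Its last constraint gives $\dim W\le20r$. The net therefore has $(1/\rho)^{O(r)}$ points. Step 3 solves linear systems, and Step 4 is a minimum cut computation by \eqref{eq:terminal}.

\paragraph{Correctness.} Fix a target $S$. By Lemma~\ref{lem:margin} and Markov's inequality, $|B_S|\le\delta'n$ except with probability $\delta/3$. Also $|\partial_HS|\le(1+\e/4)pm$ except with probability $\delta/3$. This follows from the Chernoff bound, since $m\ge1/R$ if $S$ is nontrivial. On these events and $\mathcal G$, Lemmas~\ref{lem:seed} and~\ref{lem:contract} produce a set $A$ with $|A\triangle S|\le34\delta'n\le\min\{\delta,\e^2/16\}n$. The set $S$ witnesses that $A$ passes Step 4. This proves (i).

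If $A$ passes Step 4, then some $B$ has $|A\triangle B|\le\e n/2$ and $|\partial_HB|\le(1+\e/2)pm$. On $\mathcal G$, applying Theorem~\ref{thm:main}(a) to $B$ proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:cube}}
Constants in this section may depend on $k$. Each coordinate cut is a $\beta$-community for $\beta=\binom{d-1}{k-1}=kD/d$, and it has $m=\beta n/2$ edges.

\paragraph{Checking the hypotheses.} A Fourier character of level $t$ is an eigenvector of the Laplacian of $Q_{d,k}$, with eigenvalue $\lambda_t=2\sum_{j\text{ odd}}\binom tj\binom{d-t}{k-j}$ (see \cite{KTW26}). In particular $\lambda_1=2\beta$. For even $k$, complementary characters agree up to sign on $V$, so only levels $t\le d/2$ are needed.

The term $j=1$ gives $\lambda_t\ge2^{-k}t\lambda_1$ for $t\le d/2$, and $\lambda_t\ge(1-o(1))t\lambda_1$ for bounded $t$. For odd $k$ and $t>d/2$, the term $j=k$ gives $\lambda_t=\Omega(D)$. Thus at all the relevant levels, $\lambda_t=\Omega(t\beta)$, and $\lambda_t\ge3\lambda_1/2$ when $t\ge2$. We may take $\Lambda=2\beta$ and $r=d+1=O(\log n)$, and the coordinate cuts are then targets.

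By vertex-transitivity we may take $R=4\tr(L_G^+)/n$. All but an $e^{-\Omega(d)}$ fraction of the characters have level at least $d/4$, so $R=O(1/D)$.

Let $g$ be supported on at most $\rho n$ vertices, and extend it by zero to $\{0,1\}^d$. By $(2,4)$-hypercontractivity \cite[Chapter 9]{OD14}, the levels up to $j$ carry at most a $3^j\sqrt\rho$ fraction of its Fourier weight. For even $k$ the same holds for the levels from $d-j$ on. Choosing first a large constant $j$ and then a small constant $\rho$ gives $\lambda_G(\rho)\ge C_0\beta$.

We can therefore run the algorithm of Theorem~\ref{thm:alg} in polynomial time, with a constant $\e$ much smaller than $\rho$ and with $\delta=e^{-c_kpD}$.

\paragraph{All coordinates at once.} Besides $\mathcal G$, we need $|\partial_HS|\le(1+\e/4)pm$ and $|B_S|\le\delta'n$ for all $d$ coordinate cuts. The first bound fails with total probability $de^{-\Omega(pDn/d)}\le\delta/3$.

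For the second, choose $c_k$ so that the probability in Lemma~\ref{lem:margin} is at most $(\delta')^4$. If $\delta\le1/d$, Markov's inequality and a union bound give failure probability at most $\delta/3$. If $\delta>1/d$, let $Z=\sum_v\min\{1,(8u_S(v)-1)_+\}$. Then $|B_S|\le Z$ and $\E Z\le\delta'n/2$. By the resolvent identity, changing one edge changes $K^\mu_{H/p}\one_S$ by at most $2/(p\mu)=O(d)$ in $\ell_1$. There are at most $nd^k$ edges, so McDiarmid's inequality gives $\Pr[Z>\delta'n]\le e^{-n/\poly(d)}\le\delta/(3d)$.

Hence all these events hold together with probability at least $1-\delta$. The list then contains an approximation of every coordinate cut.

\paragraph{Pruning the list.} Discard the sets whose size differs from $n/2$ by more than $\e n$. By Theorem~\ref{thm:alg}(ii), each remaining set is within distance $\e n$ of a set of size $n/2\pm2\e n$ that cuts at most $(1+\e)m$ edges. The sign vector $f$ of that set has $f^\top L_Gf\le(1+\e)\lambda_1n$. By the eigenvalue gap, all but an $O(\e)$ fraction of its squared norm lies on the first level. This remains true after moving $O(\e n)$ vertices to make it exactly balanced.

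The Friedgut--Kalai--Naor theorem \cite{FKN02}, with its extension in \cite{KTW26} for even $k$, says that such a balanced set is within distance $O(\e n)$ of a coordinate halfspace. So Lemma~\ref{lem:contract} applies to every remaining set. After running Step 3 once more, each is within distance $34\delta'n\le\delta n$ of a coordinate halfspace. Two of them belong to the same coordinate exactly when their distance is below $n/10$ or above $9n/10$. Keeping one set from each class gives the required $d$ cuts. \qed

\begin{thebibliography}{DGRSY20}
\small
\bibitem[Abb18]{Abb18} E.~Abbe. Community detection and stochastic block models: recent developments. \emph{J. Mach. Learn. Res.} 18, 2018.
\bibitem[ABS15]{ABS15} S.~Arora, B.~Barak, D.~Steurer. Subexponential algorithms for unique games and related problems. \emph{J. ACM} 62, 2015.
\bibitem[AN06]{AN06} N.~Alon, A.~Naor. Approximating the cut-norm via Grothendieck's inequality. \emph{SIAM J. Comput.} 35, 2006.
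\bibitem[BLM09]{BLM09} S.~Boucheron, G.~Lugosi, P.~Massart. On concentration of self-bounding functions. \emph{Electron. J. Probab.} 14, 2009.
\bibitem[BLS99]{BLS99} I.~Benjamini, R.~Lyons, O.~Schramm. Percolation perturbations in potential theory and random walks. arXiv:math/9804010.
\bibitem[BMW26]{BMW26} R.-D.~Buhai, D.~Mazzali, W.~Wrzos-Kaminska. Efficient recovery of latent coordinate structure from sparse observations of the hypercube. arXiv:2610.11741.
\bibitem[CO07]{CO07} A.~Coja-Oghlan. On the Laplacian eigenvalues of $G_{n,p}$. \emph{Combin. Probab. Comput.} 16, 2007.
\bibitem[DER+26]{DER26} S.~Diskin, P.~Easo, R.~R.~Radhakrishnan, B.~Sudakov, V.~Tassion. Supercritical sharpness of percolation. arXiv:2603.03257.
\bibitem[DG23]{DG23} P.~Dario, C.~Garban. Phase transitions for the XY model in non-uniformly elliptic and Poisson--Voronoi environments. Preprint, 2023.
\bibitem[DGRSY20]{DGRSY20} H.~Duminil-Copin, S.~Goswami, A.~Raoufi, F.~Severo, A.~Yadin. Existence of phase transition for percolation using the Gaussian free field. \emph{Duke Math. J.} 169, 2020.
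\bibitem[EST25]{EST25} P.~Easo, F.~Severo, V.~Tassion. Counting minimal cutsets and $p_c<1$. \emph{Forum Math. Pi}, 2025.
\bibitem[FKN02]{FKN02} E.~Friedgut, G.~Kalai, A.~Naor. Boolean functions whose Fourier transform is concentrated on the first two levels. \emph{Adv. Appl. Math.} 29, 2002.
\bibitem[FO05]{FO05} U.~Feige, E.~Ofek. Spectral techniques applied to sparse random graphs. \emph{Random Structures Algorithms} 27, 2005.
\bibitem[Gri06]{Gri06} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.
\bibitem[GV16]{GV16} O.~Gu\'edon, R.~Vershynin. Community detection in sparse networks via Grothendieck's inequality. \emph{Probab. Theory Related Fields} 165, 2016.
\bibitem[Hau95]{Hau95} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69, 1995.
\bibitem[HST26]{HST26} I.~Hartarsky, F.~Severo, A.~Teixeira. Weighted isoperimetry implies percolation. arXiv:2609.07768.
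\bibitem[Hut22]{Hut22} T.~Hutchcroft. Transience and anchored isoperimetric dimension of supercritical percolation clusters. arXiv:2207.05226.
\bibitem[Kar99]{Kar99} D.~Karger. Random sampling in cut, flow, and network design problems. \emph{Math. Oper. Res.} 24, 1999.
\bibitem[Kol11]{Kol11} A.~Kolla. Spectral algorithms for unique games. \emph{Comput. Complexity} 20, 2011.
\bibitem[KTW26]{KTW26} M.~Kapralov, L.~Trevisan, W.~Wrzos-Kaminska. Recovering communities in structured random graphs. arXiv:2601.16910.
\bibitem[Leb77]{Leb77} J.~L.~Lebowitz. Coexistence of phases in Ising ferromagnets. \emph{J. Stat. Phys.} 16, 1977.
\bibitem[LLV17]{LLV17} C.~Le, E.~Levina, R.~Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms} 51, 2017.
\bibitem[LP81]{LP81} J.~L.~Lebowitz, C.-E.~Pfister. Surface tension and phase coexistence. \emph{Phys. Rev. Lett.} 46, 1981.
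\bibitem[Mau06]{Mau06} A.~Maurer. Concentration inequalities for functions of independent variables. \emph{Random Structures Algorithms} 29, 2006.
\bibitem[OD14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[SS11]{SS11} D.~Spielman, N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.} 40, 2011.
\bibitem[TT20]{TT20} R.~Tessera, M.~Tointon. Sharp relations between volume growth, isoperimetry and escape probability in vertex-transitive graphs. arXiv:2001.01467.
\bibitem[WJ06]{WJ06} M.~Wainwright, M.~Jordan. Log-determinant relaxation for approximate inference in discrete Markov random fields. \emph{IEEE Trans. Signal Process.} 54, 2006.
\end{thebibliography}
\end{document}
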